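# Robust Communication from a Crowd with Independent Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single sender whose preference is private and independent of the state generically cannot persuade a receiver by cheap talk. We show that many such senders can reveal the state almost perfectly, even if they all rank actions in the same way, speak once, and face a receiver who cannot commit.

With three or more states, this holds for every common ranking when senders are perfectly informed. It still holds when each sender is informed with arbitrarily small probability, provided compromise actions are ranked between the actions they reconcile. The error vanishes exponentially in the number of senders, and the equilibria survive small changes to preferences and signals.

With two states and unbounded noisy signals, such as Gaussian signals, we obtain a characterization. The crowd can reveal the state if and only if its worst action is one that a fully informed receiver never takes.

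---

Advice often comes from people who want the same outcome whatever the facts. Chakraborty and Harbaugh (2010) and Lipnowski and Ravid (2020) show that such a sender can still persuade, provided her preference is known exactly. Diehl and Kuzmics (2021) and Barton (2024) show that slight private variation in her preference destroys these equilibria. Barton restores some of them by letting the preference depend on the state in a suitable direction. This suggests that robust communication requires a sender to care about the truth.

We show that this conclusion is special to the single sender. We keep preferences private, allow them to be exactly independent of the state, and add more senders of the same kind. There is no competition among them and no verification, mediation or repetition. Yet the receiver can learn the state.

The reason is that a sender's message matters only when the other messages leave the receiver close to changing his action. Suppose there are two such *pivotal events*, and a given message helps the sender in one and hurts her in the other. Her signal tells her which is more likely, so her best message depends on her information even though her preference does not. In a large crowd both events are exponentially rare, and equilibrium requires that neither overwhelm the other. Our task is to find strategies that strike this balance while separating all the states.

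Theorem 1 does so for three or more states, essentially with a yes/no poll. The states are ordered by their expected number of yes votes so that *good and bad states alternate*. A sender who knows that the state is bad would like it mistaken for either neighbour, but cannot push toward one without pushing away from the other. A sender who knows that it is good faces the reverse problem. These opposing incentives hold every state in place. The construction covers senders who simply want the highest possible action.

Theorem 2 treats two states, where no such alternation exists. If the senders' worst action is optimal in one of the states, the information conveyed is bounded over all crowd sizes and all equilibria. If it is instead a compromise, such as buying nothing when unsure what to buy, arbitrarily weak Gaussian signals suffice for the receiver to learn the state.

Section 2 gives the tools, Sections 3 and 4 the two theorems, and Section 5 applications, including ordered problems with many states and noisy signals.

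### Related Literature

**Cheap Talk.** Barton (2024) and Steg et al. (2023) study which single-sender equilibria survive slight state-dependence. Arieli, Gradwohl and Smorodinsky (2023) study a privately informed receiver with two states. Barton's conclusion suggests that a receiver's own information could supply the missing state-dependence in incentives. We use that channel, with the information supplied in equilibrium by the other senders.

**Many Senders.** Perfectly informed senders can be checked against each other (Krishna and Morgan, 2001), but such equilibria may not survive noise (Battaglini, 2002). Ambrus and Lu (2014) obtain almost full revelation under small noise when the state space is large. Theirs is the closest precedent for the perfectly informed case of Theorem 1. Atakan, Ekmekci and Renou (2021) use off-path punishments with perfectly correlated experts. Our constructions have no off-path messages.

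With dispersed information and no commitment, polls and protests are known to fail when the conflict of interest is large (Morgan and Stocken, 2008; Levit and Malenko, 2011; Battaglini, 2017). Commitment can overcome this (Gerardi, McLean and Postlewaite, 2009). To our knowledge, aggregation has not previously been obtained from imperfectly informed senders with a common state-independent ranking and an uncommitted receiver.

**Pivotal Events.** Comparing pivotal events by their exponential rates follows Myerson (2000). Opposed pivotal events also appear in the optimal mechanism of Best et al. (2025), where the receiver commits to them. The information structure of Theorem 1 is of the kind used by Feddersen and Pesendorfer (1996).

## 1 Model

The state $\theta$ is drawn from a full-support prior $\mu$ on a finite set $\Theta$ with $K\ge2$ elements. The receiver has a finite action set $\mathcal A$ and utility $u_R(a|\theta)$. In each state he has a unique optimal action $a_\theta$, and these actions are distinct. We discard actions that are optimal at no belief.

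There are $N$ senders. Each privately observes a signal, and given $\theta$ the signals are i.i.d. with distribution $F_\theta$. Each also privately observes her preference $u\in\mathbb R^{\mathcal A\times\Theta}$. Preferences are i.i.d. with distribution $G$, independently of the state and the signals. The senders simultaneously choose messages from a finite set with at least $K$ elements, and the receiver then acts.

We study perfect Bayesian equilibria. The *error* of a strategy profile is
$$\max_\theta\ \mathbb P_\theta[\text{the receiver's action is not }a_\theta].$$

**Definition 1.** Preferences are *transparent* if $G$ is a point mass at a state-independent $u^0$ that is injective on $\mathcal A$. They are *ordinally transparent* if $G$ has compact support and there is a strict ranking $\succ$ of $\mathcal A$ such that $u(a|\theta)>u(a'|\theta)$ whenever $a\succ a'$, for all $\theta$ and all $u\in\operatorname{supp}G$.

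The terms follow Barton (2024). Our leading case is an ordinally transparent $G$ that is supported on state-independent preferences and has a density on $\mathbb R^{\mathcal A}$. With one perfectly informed sender, no equilibrium is then persuasive (Barton, 2024, Proposition 1). We call $\theta$ *worse* than $\theta'$ if $a_{\theta'}\succ a_\theta$.

When signals are finite, a *nearby game* replaces $(F,G)$ by a pair $(F',G')$ in a neighbourhood, with the same signal set and the weak topology on $G'$. Thus $F'$ may have full support, and $G'$ may have unbounded shocks and arbitrary small state-dependence.

Two conventions shorten our constructions. If fewer messages are needed, we partition the message set into classes and let senders randomize uniformly within a class. If fewer senders are needed, the others randomize uniformly and are ignored.

## 2 Balancing Pivotal Events

Our equilibria may be repelling: when one pivotal event becomes more likely, best responses can make it likelier still. We therefore use a form of the Poincaré–Miranda theorem, which does not depend on the direction of adjustment.

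**Lemma 1 (Balancing).** *Let $X$ be a finite product of simplices with barycentric coordinates $x_{jm}$, and let $Y$ be a nonempty compact convex subset of a Euclidean space. Let $\Phi:X\times Y\rightrightarrows Y$ have closed graph and nonempty convex values. Let $g_{jm}:X\times Y\to\mathbb R$ be continuous, with $\sum_m g_{jm}=0$ for each $j$. Suppose $g_{jm}(x,y)<0$ whenever $x_{jm}=0$ and $y\in\Phi(x,y)$. Then some $(x,y)$ has $y\in\Phi(x,y)$ and $g(x,y)=0$.*

*Proof.* By Kakutani's theorem, $(x,y)\mapsto\arg\min_{x'}x'\cdot g(x,y)\times\Phi(x,y)$ has a fixed point. There, $x_j$ puts weight only on the smallest coordinates of $g_j$. If some $x_{jm}=0$, then every coordinate of $g_j$ is at most $g_{jm}<0$, contradicting the zero sum. So each $x_j$ is interior, and the coordinates of $g_j$ are equal and hence zero. ∎

When a factor is an interval, the hypothesis asks only that one real function take opposite signs at its two ends.

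Now suppose signals are finite and the senders are divided into *panels*. A *role* is a panel together with a signal. A *behaviour* $b$ gives each role a distribution of messages, averaged over preferences. A *rule* $\alpha$ maps the message counts in the panels to mixed actions. Let $\mathcal R(b)$ be the set of optimal rules, and let $\mathcal S(b,\alpha)$ be the set of behaviours generated by senders' best responses.

A *scheme* is a continuous family of behaviours $\sigma(x)$, $x\in X$. Each role is either *fixed*, meaning that it sends the same pure message for all $x$, or *mixing*.

**Lemma 2 (Persistence).** *Suppose that for all $x$ and all $\alpha\in\mathcal R(\sigma(x))$:*

1. *every vector of counts has positive probability, and the error is below $\varepsilon$;*
2. *in each fixed role, every $u\in\operatorname{supp}G$ strictly prefers the prescribed message;*
3. *$g_{jm}(x,b)<0$ whenever $x_{jm}=0$ and $b\in\mathcal S(\sigma(x),\alpha)$.*

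*Here $g$ is continuous, sums to zero on each simplex, and vanishes only if $b=\sigma(x)$ in the mixing roles. Then the game and all nearby games have an equilibrium with error below $\varepsilon$.*

The proof is in the Appendix.

In most of our constructions a sender either *reports* or stays *silent*. Suppose that in state $\theta$ each of the $n$ members of her panel reports with probability $q\in(0,1)$. Let $k$ be the number of reports, and let $w$ be her realized payoff minus $u(a_\theta|\theta)$. By exchangeability, her expected $w$ is $\mathbb E_\theta[wk]/nq$ if she reports and $\mathbb E_\theta[w(n-k)]/n(1-q)$ if she does not. Her gain from reporting in state $\theta$ is therefore
$$\frac{\mathbb E_\theta[w\,(k-nq)]}{nq(1-q)}.\tag{1}$$
Only the receiver's mistakes enter this expression. We estimate their probabilities by the standard formula
$$\mathbb P[k]=\exp\big(-nD(k/n\,\|\,q)+O(\log n)\big),\qquad D(f\|q)=f\log\tfrac fq+(1-f)\log\tfrac{1-f}{1-q}.\tag{2}$$

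## 3 Three or More States

**Assumption (I).** *Signals are finite. In each state $\theta$, with probability $p\in(0,1]$ a sender receives a signal $s_\theta$ that occurs in no other state. Every other signal has positive probability in every state.*

We call a sender *informed of $\theta$* if she receives $s_\theta$, and *uninformed* if she receives no such signal. The probability $p$ may be arbitrarily small.

**Assumption (B).** *Any action that is optimal at a belief supported on two states $\theta,\theta'$ is ranked weakly between $a_\theta$ and $a_{\theta'}$.*

If the receiver is paid only for guessing the state correctly, (B) holds for every ranking. It also holds if states and actions are ordered, $u_R$ has strictly increasing differences, and senders prefer higher actions.

**Theorem 1.** *Suppose $K\ge3$, preferences are ordinally transparent, and (I) holds. If $p<1$, suppose also (B). There is $\xi>0$ such that, for all large $N$, the game has an equilibrium with error below $e^{-\xi N}$. For each such $N$, the same is true of all nearby games.*

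Since surplus senders can be ignored, for each $\varepsilon>0$ one neighbourhood of $(F,G)$ admits error below $\varepsilon$ for all large $N$. In particular, conclusive signals are not a knife-edge requirement.

**Example 1 (Senders who want the highest action).** The state is low, middle or high, and the receiver wants to match it. Senders who know that the state is middle report. Some of those who know that it is low also report, about 17% of them when $p$ is small. Everyone else is silent. The receiver takes the high action if nobody reports, the low action if few do, and the middle action if many do.

A sender who knows that the state is low has two hopes: that nobody else reports, or that almost enough others do. The first calls for silence and the second for a report, and the reporting rate balances them. An uninformed sender stays silent because a report would be ruinous if the state is high.

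### 3.1 Perfectly Informed Senders

*Proof of Theorem 1 when $p=1$.* Let $v$ be the worst state, and use one message for each $j\ne v$. A sender informed of $j$ sends $j$. Senders informed of $v$ use a distribution $\sigma$ in the simplex
$$X=\{\sigma:\sigma_j\ge 1/(2K-2)\text{ for all }j\}.$$
Every count vector has positive probability, and any disagreement reveals $v$. Since $K\ge3$, each $\sigma_j$ is bounded away from one. For large $N$, unanimity on $j$ therefore leads to $a_j$, and the error $\sum_j\sigma_j^N$ is exponentially small.

A sender informed of $j$ obtains $a_j$ by sending $j$ and $a_v$ otherwise, so her incentive is strict. A sender informed of $v$ chooses $j$ to maximize $\sigma_j^{N-1}[u(a_j|v)-u(a_v|v)]$. If $\sigma_j=1/(2K-2)$, some other message has probability at least $1/(K-1)$, so for large $N$ she never chooses $j$. Lemma 2 applies with $g_j=b_j-\sigma_j$, where $b_j$ is the probability that her best response is $j$. ∎

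### 3.2 Rarely Informed Senders

Let $p<1$. Put $L=K-1$ if $K$ is odd and $L=K-2$ if $K$ is even. Label the states $\theta_0,\dots,\theta_L$, with one extra state $\theta_*$ if $K$ is even. Give the odd indices to the $L/2$ worst states, with $\theta_1$ the very worst. Call these states *valleys* and all others *peaks*.

We use a main panel of $n$ senders. If $K$ is even, we add a second panel of $n'=\lfloor\gamma n\rfloor$ senders. If $K$ is odd, set $\gamma=0$ and ignore everything that concerns $\theta_*$ or the second panel. The probability that a sender reports is as follows, with $0<q_1<\dots<q_L=p$ and $0<\nu<p$.

| | $\theta_0$ | $\theta_1$ | $\theta_2$ | $\cdots$ | $\theta_L$ | $\theta_*$ |
|---|---|---|---|---|---|---|
| Main panel | $0$ | $q_1$ | $q_2$ | $\cdots$ | $q_L=p$ | $0$ |
| Second panel | $0$ | $\nu$ | $0$ | $\cdots$ | $0$ | $p$ |

Uninformed senders are silent. Informed senders report with the listed probability divided by $p$. The mixing roles are those informed of $\theta_1,\dots,\theta_{L-1}$ in the main panel and those informed of $\theta_1$ in the second.

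Put $\kappa=\gamma D(0\|\nu)$. We choose the probabilities together with threshold frequencies $f_i\in(q_{i-1},q_i)$ and $f_*\in(\nu,p)$ so that
$$
\begin{aligned}
D(0\|q_1)+\kappa&=C_1,\\
D(f_i\|q_{i-1})+\kappa\mathbf 1_{i=2}=D(f_i\|q_i)&=C_i\qquad(2\le i\le L),\\
\gamma D(f_*\|\nu)+D(0\|q_1)=\gamma D(f_*\|p)&=C_*.
\end{aligned}\tag{3}
$$
By (2), $C_i$ is the exponential rate of the event that is pivotal between $\theta_{i-1}$ and $\theta_i$, and $C_*$ is the rate between $\theta_1$ and $\theta_*$. The next lemma says that these rates can be made equal and then varied freely.

**Lemma 3 (Spacing).** *For a suitable $\gamma$, system (3) has a solution that depends continuously on $r=(r_2,\dots,r_L,r_*)$ in a neighbourhood of zero and satisfies*
$$C_i=C_1+r_i,\qquad C_*=C_1+r_*,\qquad f_2>2q_1,\qquad f_*>2\nu.$$

The proof is in the Appendix.

*Proof of Theorem 1 when $p<1$.* Fix a small $\delta>0$. Let $X$ be the product of the intervals $|r_{i+1}-r_i|\le\delta$, for $2\le i\le L-1$, and the triangle
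$$r_2\le\delta,\qquad r_*\le\delta,\qquad r_2+r_*\ge-\delta.$$
If $K$ is odd, replace the triangle by the interval $|r_2|\le\delta$. Let $n$ be the largest integer with $n+n'\le N$. All estimates below are uniform over $r\in X$, optimal rules, and $u\in\operatorname{supp}G$.

**(1) The receiver.** Let $(k,k')$ count the reports in the two panels. Every pair has positive probability in state $\theta_1$. There are four cases.

- If $k=k'=0$, the likelihood is one in $\theta_0$ and exponentially small elsewhere. The receiver takes $a_{\theta_0}$.
- If $k,k'\ge1$, the state is $\theta_1$.
- If $k\ge1$ and $k'=0$, only $\theta_1,\dots,\theta_L$ are possible. By (3), the log odds of $\theta_i$ against $\theta_{i-1}$ are $(\operatorname{logit}q_i-\operatorname{logit}q_{i-1})(k-nf_i)+O(1)$.
- If $k=0$ and $k'\ge1$, only $\theta_1$ and $\theta_*$ are possible. The log odds of $\theta_*$ are $(\operatorname{logit}p-\operatorname{logit}\nu)(k'-n'f_*)+O(1)$.

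So there is a constant $T$ with the following properties. In the third case, the receiver takes $a_{\theta_i}$ when $nf_i+T\le k\le nf_{i+1}-T$, dropping the lower bound for $i=1$ and the upper bound for $i=L$. Within $T$ of $nf_i$, his posterior is exponentially close to a belief on $\{\theta_{i-1},\theta_i\}$. Best responses have closed graph and $\mathcal A$ is finite, so by (B) his action is then ranked between $a_{\theta_{i-1}}$ and $a_{\theta_i}$. The fourth case is the same, with the single threshold $n'f_*$.

It follows that the error is exponentially small, and that no action worse than $a_{\theta_1}$ is ever taken.

**(2) Senders who stay silent.** Fix a panel. In a state where that panel reports with positive probability, either message leads to the correct action with probability tending to one. The gain from reporting is then $o(1)$.

In a state where the panel never reports, silence leads to the correct action and a report leads to $a_{\theta_1}$, each with probability tending to one. Indeed, the report is either the only one or produces reports in both panels. The gain is then negative and bounded away from zero, so senders informed of such a state strictly prefer silence. So do the uninformed, because they assign positive probability to $\theta_0$, in which neither panel reports.

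**(3) Senders informed of $\theta_i$, $i\ge2$, in the main panel.** In this state $k'=0$. Split the numerator of (1) into the counts below and above $nq_i$.

Below $nq_i$, and down to $nf_{i-1}+T$, the payoff $w$ weakly has the sign of $u(a_{\theta_{i-1}}|\theta_i)-u(a_{\theta_i}|\theta_i)$. It equals this difference at the count $\lfloor nf_i-T\rfloor$, and it vanishes from $nf_i+T$ upward. Counts below $nf_{i-1}+T$ have exponentially smaller probability. (For $i=2$, only $k=0$ needs to be set aside.) By (2), the lower part therefore has magnitude $e^{-nC_i+o(n)}$. It favours silence if $\theta_i$ is a valley and reporting if $\theta_i$ is a peak.

In the same way, for $i<L$ the upper part has magnitude $e^{-nC_{i+1}+o(n)}$. It favours reporting at a valley and silence at a peak.

For the peak $\theta_L$ there is no upper part, so reporting is strictly optimal. The same argument applies to senders informed of $\theta_*$ in the second panel. This verifies condition 2 of Lemma 2.

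For $2\le i\le L-1$, let $b_i$ be the probability that the best response is to report. On the two faces $r_{i+1}-r_i=\pm\delta$, opposite parts dominate. Hence $b_i=0$ on one face and $b_i=1$ on the other, and $b_i-q_i/p$ takes opposite signs on them.

**(4) Senders informed of $\theta_1$.** Here $w\ge0$, and $w=0$ when both panels report. Let $W_0$, $W_1$ and $W_2$ be the contributions to $\mathbb E_{\theta_1}[w]$ from the events
$$\{k=k'=0\},\qquad\{k\ge1,k'=0\},\qquad\{k=0,k'\ge1\}.$$
By (2) and (3), up to factors $e^{o(n)}$ they equal $e^{-nC_1}$, $e^{-nC_2}$ and $e^{-nC_*}$.

Let $\Gamma_1$ and $\Gamma_2$ be the gains (1) in the two panels, multiplied by $1-q_1$ and $1-\nu$ respectively. On the second event, $w>0$ requires $k\ge nf_2-T$. On the third, it requires $k'\ge n'f_*-T$. Since $f_2>2q_1$ and $f_*>2\nu$, there is a constant $c>0$ such that
$$
\begin{aligned}
(1+c)W_1-W_0-W_2&\le\Gamma_1\le W_1/q_1-W_0,\\
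(1+c)W_2-W_0-W_1&\le\Gamma_2\le W_2/\nu-W_0.
\end{aligned}
$$
Let $b_1$ and $b_*$ be the reporting probabilities of best responses in the two panels. We check each side of the triangle.

- If $r_2=\delta$, then $\Gamma_1<0$, so $b_1=0$.
- If $r_*=\delta$, then $\Gamma_2<0$, so $b_*=0$.
- If $r_2+r_*=-\delta$, then $W_0$ is negligible relative to $\max(W_1,W_2)$. Every $u$ has $\Gamma_1>0$ or $\Gamma_2>0$, so $b_1+b_*\ge1$. This exceeds $(q_1+\nu)/p$, because $2q_1<f_2<p$ and $2\nu<f_*<p$.

Thus $b_1-q_1/p$, $b_*-\nu/p$, and minus their sum are negative on the respective sides. If $K$ is odd, then $W_2=0$, and the first line of inequalities gives $b_1=0$ at $r_2=\delta$ and $b_1=1$ at $r_2=-\delta$.

Together with step (3), this verifies condition 3 of Lemma 2, which gives the theorem. ∎

## 4 Two States

Let $\Theta=\{0,1\}$, and call an action a *compromise* if it is neither $a_0$ nor $a_1$. For the positive result we use the following assumption, which Gaussian signals of any precision satisfy.

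**Assumption (U).** *$F_0$ and $F_1$ are mutually absolutely continuous. In each state, $z=\log(dF_1/dF_0)$ is atomless, has full support on $\mathbb R$, and has finite moments of all orders.*

**Theorem 2.** *Let $K=2$, and let $u^0$ be a transparent preference.*

**(a)** *Suppose the worst action under $u^0$ is not a compromise, and $F_0,F_1$ are not mutually singular. There is $\varepsilon>0$ such that, for every $N$, every equilibrium with preference $u^0$ has error at least $\varepsilon$.*

**(b)** *Suppose the worst action is a compromise and (U) holds. There are $\xi>0$, $N_0$, and a neighbourhood of the point mass at $u^0$ such that, for every $G$ in it and every $N\ge N_0$, some equilibrium has error below $e^{-\xi N}$.*

Under (U), then, the error can vanish if and only if the worst action is a compromise. Neither the prior nor the precision of the signals enters this condition. Part (a) allows asymmetric and mixed strategies, and shows that Theorem 1 fails for two states when $p<1$. In part (b), the neighbourhood does not shrink as the crowd grows.

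### 4.1 Impossibility

The proof uses one deviation: a sender ignores her signal and imitates the messages she would send in state 1. Summing the resulting constraints bounds the information held in all the messages together. We use Harris's (1960) inequality: bounded nondecreasing functions of independent ordered random variables have nonnegative covariance.

*Proof of (a).* Let $a_0$ be the worst action, and fix an equilibrium. At each message profile let $W\ge0$ be the senders' expected payoff minus $u^0(a_0)$. Let $\underline w$ and $\overline w$ be the least and greatest values of $u^0(a)-u^0(a_0)$ over $a\ne a_0$.

Let $q^i_\theta$ be the distribution of sender $i$'s message in state $\theta$. In state 0, put
$$z_i=\log\frac{q^i_1(m_i)}{q^i_0(m_i)}\in[-\infty,\infty),\qquad Z=\sum_i z_i.$$
Let $\chi_i$ be the probability under $q_1^i$ of messages never sent in state 0, so that $\mathbb E_0[e^{z_i}]=1-\chi_i$.

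There is a constant $\tau$, depending only on $u_R$ and $\mu$, such that $W=0$ if $Z<\tau$ and $W\ge\underline w$ if $Z>\tau$. Put $\varphi=\min(W/\underline w,1)$ and $\pi=\mathbb E_0[\varphi]$. Then $\underline w\varphi\le W\le\overline w\varphi$. Moreover $\mathbb E_0[\varphi\,|\,z_1,\dots,z_N]$ is nondecreasing, however ties at $Z=\tau$ are broken.

**(1) The deviation.** Drawing her message from $q^i_1$ leaves $i$'s payoff in state 1 unchanged, so it cannot raise her payoff in state 0. A message never sent in state 0 leads to $a_1$ whenever the other messages are consistent with state 1. Hence
$$\mathbb E_0[W(e^{z_i}-1)]+\chi_i\,\underline w\,\mathbb P_0\Big[\textstyle\sum_{j\ne i}z_j>-\infty\Big]\le0.\tag{4}$$
The probability in (4) is at least $\pi$. It is also positive, because $F_0$ and $F_1$ are not mutually singular.

If $\pi=0$, then (4) gives $\chi_i=0$ for all $i$. Every profile that occurs in state 1 then occurs in state 0 and leads to $a_0$, so the error is one. Assume from now on that $\pi>0$.

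Let $V=\sum_i(e^{z_i}-1)\ge Z$. Where $\varphi>0$ we have $V\ge\tau$, so $WV\ge\underline w\varphi(V-\tau)-|\tau|\overline w\varphi$. Summing (4) over $i$ gives
$$\mathbb E_0[\varphi V]+\pi\sum_i\chi_i\le\pi C,\qquad C=|\tau|(1+\overline w/\underline w).\tag{5}$$

**(2) A lower bound.** Define $\psi(z)=e^{\bar z}-1-\bar z/2$, where $\bar z=\max(z,-\log2)$. This function is nondecreasing and satisfies
$$e^z-1\ge\psi(z)+\tfrac z2,\qquad \psi(z)-\tfrac12(e^z-1)\ge\tfrac1{12}(1-e^{z/2})^2.\tag{6}$$
The first inequality holds because $e^z-1-z/2$ is minimized at $-\log2$. For $z\ge-\log2$, the second follows from $e^z-1-z\ge(1-e^{z/2})^2$. For smaller $z$, its left side is at least $\frac12(\log2-\frac12)>\frac1{12}$.

The first inequality in (6), together with Harris's inequality, gives
$$\mathbb E_0[\varphi V]\ge\pi\Big(\frac\tau2+\sum_i\mathbb E_0[\psi(z_i)]\Big).$$
Let $\rho_i=\mathbb E_0[e^{z_i/2}]$ be the Hellinger affinity of $q_0^i$ and $q_1^i$. Since $\mathbb E_0[(1-e^{z_i/2})^2]=2(1-\rho_i)-\chi_i$, the second inequality gives $\mathbb E_0[\psi(z_i)]+\chi_i\ge(1-\rho_i)/6$. Combining these with (5),
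$$\sum_i(1-\rho_i)\le C':=6C+3|\tau|.$$

**(3) Conclusion.** A message is a garbling of a signal, so $\rho_i\ge\rho$, where $\rho>0$ is the affinity of $F_0$ and $F_1$. Hence $\prod_i\rho_i\ge e^{-C'/\rho}$. The error probabilities in the two states sum to at least $\sum_m\min(\mathbb P_0[m],\mathbb P_1[m])$. By Cauchy–Schwarz, this is at least $\frac12(\prod_i\rho_i)^2\ge\frac12e^{-2C'/\rho}$, which does not depend on $N$. ∎

### 4.2 Aggregation

Label the states so that $u^0(a_0)>u^0(a_1)$. Senders will report only on strong evidence for state 1, the state they like less. Reports are then so informative that exactly one count leads to a compromise. A report hurts the sender if it brings the count up to that level, and helps her if it carries the count past it. A high signal makes the second event relatively more likely.

*Proof of (b).* **(1) The pivotal count.** The graph of the receiver's mixed best responses, as a correspondence of his log odds, is path connected. Follow it from the worst action toward $a_1$ until the senders' payoff first equals $u^0(a_1)$. This gives a continuous path $(\ell(t),\alpha(t))$, $t\in[0,1]$, such that:

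- $\alpha(t)$ is optimal at log odds $\ell(t)$;
- $\alpha(0)$ is the worst action;
- $u^0(\alpha(t))\le u^0(a_1)$, with equality at $t=1$.

Choose $T\ge\max_t|\ell(t)|$ so that $a_0$ is uniquely optimal below $-T$ and $a_1$ is uniquely optimal above $T$.

Suppose senders report with probabilities $q_0<q_1$ in the two states, where $\operatorname{logit}q_1-\operatorname{logit}q_0>2T$. Put $\Lambda(q,f)=D(f\|q_0)-D(f\|q_1)$. The count $Nf$ produces log odds $\ell(t)$ exactly when
$$\Lambda(q,f)-\frac{\ell(t)-\log(\mu_1/\mu_0)}N=0.\tag{7}$$
In that case the receiver optimally plays $a_0$ below this count, $\alpha(t)$ at it, and $a_1$ above it.

In state $\theta$, the other senders produce $Nf-1$ reports with probability $\mathbb P_\theta[Nf]\,f/q_\theta$. They produce $Nf$ reports with probability $\mathbb P_\theta[Nf]\,(1-f)/(1-q_\theta)$. So a sender with signal $z$ and preference $u$ gains from reporting a positive multiple of
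$$h_0+e^{z+\ell(t)}h_1,\tag{8}$$
where
$$h_\theta=\big[u(\alpha(t)|\theta)-u(a_0|\theta)\big]\frac f{q_\theta}+\big[u(a_1|\theta)-u(\alpha(t)|\theta)\big]\frac{1-f}{1-q_\theta}.$$
Suppose $u=u^0$ and $q_0<f<q_1$. Then $h_0<0$ for every $t$, so the best response is to report above a cutoff, possibly $+\infty$. At $t=1$ we also have $h_1<0$, and nobody reports.

**(2) Choosing the cutoff.** Put $Q_\theta(c)=F_\theta[z>c]$ and $R(c)=Q_1(c)/Q_0(c)\ge e^c$. Let $f(c)\in(Q_0(c),Q_1(c))$ be the root of $\Lambda(Q(c),\cdot)$. This root increases strictly in both probabilities, so $f(c)$ is strictly decreasing. For $c>0$,
$$f(c)=\frac{\log\frac{1-Q_0}{1-Q_1}}{\operatorname{logit}Q_1-\operatorname{logit}Q_0}\le\frac{Q_1}{c\,(1-Q_1)}.\tag{9}$$

We claim that $\liminf_{c\to\infty}R(c)/(ce^c)=0$. Otherwise, the bound $Q_1(c)-Q_1(c+1)\le e^{c+1}Q_0(c)$ gives $Q_1(c+1)\ge(1-\beta/c)Q_1(c)$ for some constant $\beta$ and all large $c$. Then $Q_1$ decays no faster than a power of $c$, contrary to (U).

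Along a sequence $c\to\infty$, (9) therefore gives $f/Q_1\to0$ and $e^{-c}f/Q_0\to0$. Take $u=u^0$, $t=0$, $q=Q(c)$ and $f=f(c)$. Along this sequence $e^{-c}h_0\to0$ and $h_1\to u^0(a_1)-u^0(\alpha(0))>0$. So we can fix $c^*>2T$ at which (8) is strictly positive at $z=c^*$. Put $f^*=f(c^*)$.

**(3) The fixed point.** Consider the box of points $(c,d,t)\in[c_1,c_2]\times[-\bar d,\bar d]\times[0,1]$, where $c_1<c^*<c_2$. To each point associate
$$q=(Q_0(c),\,Q_1(c)+d),\qquad f=\lfloor Nf^*\rfloor/N.$$
Let $\Phi$ be the set of reporting probabilities $(b_0,b_1)$ in the two states that arise when senders maximize (8). It has convex values and closed graph in $(c,d,t,f,G)$. Let $J:[0,1]\to[0,1]$ be the continuous function with $J(Q_0(c))=Q_1(c)$. We seek a common zero of
$$g_1=\text{the left side of (7)},\qquad g_2=b_1-J(b_0)-d,\qquad g_3=b_0-q_0.$$

First take $G$ to be the point mass at $u^0$, with $f=f^*$ and $1/N=0$. Choose $c_1,c_2$ close to $c^*$, and then $\bar d$ small. On the whole box we then have $q_0<f^*<q_1$ and $\operatorname{logit}q_1-\operatorname{logit}q_0>2T$. The signs on the faces are as follows.

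- $g_1<0$ at $c_1$ and $g_1>0$ at $c_2$, because $f(c)$ is strictly decreasing.
- $g_2=-d$, because best responses are cutoff rules.
- $g_3>0$ at $t=0$ by step (2), and $g_3<0$ at $t=1$ by step (1).

These are strict inequalities on compact faces. They persist for all large $N$ and all $G$ in a neighbourhood that does not depend on $N$.

Lemma 1 gives a point at which (7) holds and $b=q$. This is an equilibrium. The threshold $f$ is bounded away from $q_0$ and $q_1$ and lies between them, so the error is exponentially small. ∎

## 5 Applications

### 5.1 Hostile Senders

Barton (2024) shows that a single sender with preference $u^0-\epsilon u_R$ cannot persuade, for any $\epsilon>0$. For small $\epsilon$ this preference is ordinally transparent. Under the hypotheses of Theorem 1 or Theorem 2(b), a crowd of such senders nevertheless reveals the state. The direction of slight state-dependence, which decides whether one sender can communicate, plays no role here.

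### 5.2 Sales Advice

In the leading example of Lipnowski and Ravid (2020), recast by Barton as a sales problem, a buyer chooses between two products and buys nothing if he is too unsure. Sellers earn a commission on either product, and a larger one on the second.

Buying nothing is a compromise and is the sellers' worst action. By Theorem 2(b), a large group of sellers with weak Gaussian signals can reveal the right product. If the option of buying nothing is removed, Theorem 2(a) shows that no number of sellers can do so. The option sustains communication even though the buyer almost never uses it.

### 5.3 Brokers

A broker paid by trade volume likes large moves in either direction. Such preferences allow aggregation with many states and signals that are never conclusive.

**Proposition 1.** *Let $\Theta=\{1,\dots,K\}$ with $K\ge3$, let $\mathcal A\subset\mathbb R$, and let $u_R$ have strictly increasing differences. Suppose signals are real with positive continuous densities $\phi_\theta$, and each ratio $\phi_{\theta+1}/\phi_\theta$ increases strictly from $0$ to $\infty$. Suppose the transparent preference $u^0$ decreases up to some action $a^\circ$ and then increases, where $a_2\le a^\circ\le a_{K-1}$.*

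*Then for all large $N$ there is an equilibrium with exponentially small error in which senders report above a common cutoff. Their best responses are almost surely strict.*

The proof is in the Appendix. A high cutoff makes the two lowest states hardest to distinguish, and there senders want a lower action. A low cutoff makes the two highest states hardest to distinguish, and there they want a higher one. Some intermediate cutoff balances the two.

## 6 Conclusion

Robust cheap talk does not require any statistical dependence between the preferences of senders and receiver. It is enough that each sender's information predicts which of several opposed pivotal events she faces, and a crowd can generate these events itself.

Our results concern existence, and babbling remains an equilibrium. The two-state condition is exact under (U), but for three or more states we give sufficient conditions only. In Theorem 1 the permitted amount of signal noise depends on the target error. We leave open whether the error can vanish under a fixed small amount of noise, and how far (B) can be relaxed when senders are rarely informed.

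## References

Ambrus, A. and S. E. Lu (2014). Almost fully revealing cheap talk with imperfectly informed senders. *Games and Economic Behavior*.

Arieli, I., R. Gradwohl and R. Smorodinsky (2023). Informationally robust cheap-talk. arXiv:2302.00281.

Atakan, A., M. Ekmekci and L. Renou (2021). Cross-verification and persuasive cheap talk. arXiv:2102.13562.

Barton, A. (2024). Robust communication between parties with nearly independent preferences. arXiv:2403.13983.

Battaglini, M. (2002). Multiple referrals and multidimensional cheap talk. *Econometrica*.

Battaglini, M. (2017). Public protests and policy making. *Quarterly Journal of Economics*.

Best, J., D. Quigley, M. Saeedi and A. Shourideh (2025). Divide and confer: Aggregating information without verification. arXiv:2507.17609.

Chakraborty, A. and R. Harbaugh (2010). Persuasion by cheap talk. *American Economic Review*.

Diehl, C. and C. Kuzmics (2021). The (non-)robustness of influential cheap talk equilibria when the sender's preferences are state independent. *International Journal of Game Theory*.

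Feddersen, T. and W. Pesendorfer (1996). The swing voter's curse. *American Economic Review*.

Gerardi, D., R. McLean and A. Postlewaite (2009). Aggregation of expert opinions. *Games and Economic Behavior*.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society*.

Karlin, S. (1968). *Total Positivity*. Stanford University Press.

Krishna, V. and J. Morgan (2001). Asymmetric information and legislative rules: Some amendments. *American Political Science Review*.

Levit, D. and N. Malenko (2011). Nonbinding voting for shareholder proposals. *Journal of Finance*.

Lipnowski, E. and D. Ravid (2020). Cheap talk with transparent motives. *Econometrica*.

Morgan, J. and P. Stocken (2008). Information aggregation in polls. *American Economic Review*.

Myerson, R. (2000). Large Poisson games. *Journal of Economic Theory*.

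Steg, J.-H., E. Garashli, M. Greinecker and C. Kuzmics (2023). Robust equilibria in cheap-talk games with fairly transparent motives. arXiv:2309.04193.

## Appendix: Additional Proofs

### Persistence

*Proof of Lemma 2.* The correspondences $\mathcal R$ and $\mathcal S$ have nonempty convex values and closed graphs, jointly in their arguments and $(F,G)$. For $\mathcal S$, represent best responses by joint distributions of preference and message. Along a convergent sequence of games these distributions are tight, and every weak limit is supported on best responses.

Let $\mathcal U_\eta$ be the set of behaviours of the fixed roles that put probability at least $1-\eta$ on each prescribed message. For $\beta\in\mathcal U_\eta$, let $\sigma(x,\beta)$ agree with $\sigma(x)$ in the mixing roles and with $\beta$ in the fixed roles. Primes refer to a nearby game.

Conditions 1–3 are strict inequalities on compact sets. So we can choose $\eta>0$, an open set $O\supset\operatorname{supp}G$, and a neighbourhood of $(F,G)$ on which they continue to hold for all
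$$\beta\in\mathcal U_\eta,\qquad\alpha\in\mathcal R'(\sigma(x,\beta)),\qquad b\in\mathcal S'(\sigma(x,\beta),\alpha),$$
with condition 2 holding for all $u\in O$. Shrink the neighbourhood so that $G'(O)\ge1-\eta$. The fixed-role part of every such $b$ then lies in $\mathcal U_\eta$.

Apply Lemma 1 with $y=(\alpha,b,\beta)$ and
$$\Phi(x,y)=\mathcal R'(\sigma(x,\beta))\times\mathcal S'(\sigma(x,\beta),\alpha)\times\{P(b)\},$$
where $P(b)$ is the point of $\mathcal U_\eta$ nearest to the fixed-role part of $b$. At the resulting point, $b$ equals $\beta$ in the fixed roles. Since $g=0$, it equals $\sigma(x)$ in the mixing roles. Thus $(b,\alpha)$ describes an equilibrium, and its error is below $\varepsilon$. ∎

### Spacing

*Proof of Lemma 3.* Treat $C=C_1$, $\kappa$ and $r$ as parameters, and drop the requirement $q_L=p$ for the moment. The first two lines of (3) determine $q_1,f_2,q_2,\dots,q_L$ in succession. Where defined, each is continuous, strictly increasing in $C$, and decreasing in $\kappa$. Write $q_L=\bar q(C,\kappa,r)$.

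At $\kappa=0$ and $r=0$, the recursion is defined for $C$ in a bounded interval $(0,\bar C)$, and it can fail only by some $f_i$ reaching one. Hence $\bar q\to0$ as $C\to0$ and $\bar q\to1$ as $C\to\bar C$. So $\bar q(C^0,0,0)=p$ for some $C^0$. If $K$ is odd, strict monotonicity gives a continuous solution $C(r)$ of $\bar q(C,0,r)=p$ for small $r$.

Suppose $K$ is even. Subtracting the first line of (3) from the third gives $D(f_*\|\nu)-D(0\|\nu)=r_*/\gamma$. With $H(f)=-f\log f-(1-f)\log(1-f)$, this reads
$$\operatorname{logit}\nu=-\frac{H(f_*)+r_*/\gamma}{f_*}.\tag{10}$$

First let $r=0$. Choose a small $f_*\in(0,p)$ and define $\nu$ by (10). Then $\nu<f_*$, and $\zeta=D(0\|\nu)/D(f_*\|p)$ tends to zero with $f_*$. By the intermediate value theorem, some $C$ near $C^0$ satisfies $\bar q(C,\zeta C,0)=p$. Put $\gamma=C/D(f_*\|p)$. Then $\kappa=\zeta C$, and (3) holds.

Now hold $\gamma$ fixed and vary $(C,r)$ near this solution. The equation $\gamma D(f_*\|p)=C+r_*$ makes $f_*$ decreasing in $C$. The right side of (10) has derivative $(r_*/\gamma-\log(1-f_*))/f_*^2>0$ in $f_*$. So $\nu$ and $\kappa$ decrease in $C$, and $q_L$ increases strictly in $C$. Again we obtain a continuous solution $C(r)$.

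Finally, at $r=0$ both $(f,q)=(f_2,q_1)$ and $(f,q)=(f_*,\nu)$ satisfy $D(f\|q)=D(0\|q)$ with $q<f<1$. Then $D(0\|q)<D(1\|q)$, so $q<\frac12$. The second derivative of $D(\cdot\|q)$ at $y$ is $1/y(1-y)$, which is smaller at $q+t$ than at $q-t$ for $0<t<q$. Hence $D(2q\|q)<D(0\|q)$, and $f>2q$. These strict inequalities persist for small $r$. ∎

### Proofs for Applications

*Proof of Proposition 1.* If senders report above a cutoff $c$, the reporting probabilities satisfy $q_1<\dots<q_K$. By strictly increasing differences, every action optimal at one count is weakly below every action optimal at a higher count.

Let $U_k$ be the senders' payoff at count $k$, and put $\Delta_k=U_{k+1}-U_k$. At most one count has optimal actions strictly on both sides of $a^\circ$, and its payoff is at most the larger of its neighbours' payoffs. So $\Delta_k$ is first nonpositive and then nonnegative. For large $N$ it is not identically zero.

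A sender with signal $s$ gains from reporting a positive multiple of
$$\Gamma(s)=\sum_k\Delta_k\,P(k,s),\qquad P(k,s)=\sum_\theta\mu_\theta\,\phi_\theta(s)\binom{N-1}{k}q_\theta^k(1-q_\theta)^{N-1-k}.$$
A composition of kernels with strictly monotone likelihood ratios again has this property (Karlin, 1968), so $P$ does. Hence $\Gamma(c)=0$ implies $\Gamma(s)<0$ for $s<c$ and $\Gamma(s)>0$ for $s>c$.

As in step (1) of Section 3.2, $\Delta_k$ vanishes except within a bounded distance of the thresholds between consecutive states. The threshold between $\theta$ and $\theta+1$ has probability $e^{-NI_\theta+o(N)}$. Here $I_\theta=D(f\|q_\theta)=D(f\|q_{\theta+1})$, evaluated at the crossing frequency $f$, is the Chernoff information. It is at least minus the logarithm of the Hellinger affinity, so
$$\tfrac12\big(\sqrt{q_{\theta+1}}-\sqrt{q_\theta}\big)^2\le I_\theta\le D(0\|q_{\theta+1}).$$

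As $c\to\infty$, we have $q_K\to0$ and $q_{\theta+1}/q_\theta\to\infty$ for every $\theta$. So at some large cutoff $c_+$, $I_1$ is strictly the smallest rate. Near the first threshold, the $\Delta_k$ are nonpositive and sum to $u^0(a_2)-u^0(a_1)<0$. Thus $\Gamma(c_+)<0$ at this cutoff, for all large $N$ and all optimal rules. Symmetrically, $\Gamma(c_-)>0$ at some cutoff $c_-<c_+$.

Apply Lemma 1 on $[c_-,c_+]$, with $\Phi$ the set of optimal rules. It gives a cutoff $c$ and an optimal rule with $\Gamma(c)=0$, and hence an equilibrium. The $q_\theta$ are uniformly separated on this interval, so the error is exponentially small. ∎
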